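# Conservative-dissipative approximation schemes for the inhomogeneous Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Peletier and Zimmer suggested that their variational schemes for the Kramers equation should have counterparts for all GENERIC systems. We test this on the spatially inhomogeneous Boltzmann equation with local collisions, hard spheres included, using Erbar's gradient structure. We first consider the scheme that alternates free streaming with a minimizing movement of the entropy. For every initial datum of finite mass, energy and entropy it converges strongly, along subsequences, to a renormalized solution. We then consider the single-step scheme in which streaming is part of the transport cost, and prove that it fails. It lowers the entropy by a fixed amount in one time step, however small that step is.

## 1 Introduction

### 1.1 The Boltzmann equation

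We study variational time discretizations of

$$\partial_t f+v\cdot\nabla_x f=Q(f):=Q^+(f)-fL(f),\qquad (x,v)\in\mathbb T^3\times\mathbb R^3,\tag{1.1}$$

where $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and

$$Q^+(f)=\iint B(v-v_*,\sigma)f'f'_*\,dv_*d\sigma,\qquad L(f)=\iint B(v-v_*,\sigma)f_*\,dv_*d\sigma .$$

Here $\sigma\in S^2$, and $f_*,f',f'_*$ are the values of $f$ at the velocities $v_*$ and

$$v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad v'_*=\tfrac12(v+v_*)-\tfrac12|v-v_*|\sigma .$$

Hard spheres correspond to $B(z,\sigma)=|z|$.

The transport term is Hamiltonian and preserves the entropy

$$\mathcal H(f)=\int_{\mathbb T^3}H(f(x,\cdot))\,dx,\qquad H(g)=\int_{\mathbb R^3}g\log g\,dv .$$

Collisions decrease it, so that (1.1) is a basic example of a GENERIC system [Ött97]. The physical bounds do not make $Q(f)$ integrable. For large data, solutions are therefore understood in the renormalized sense of DiPerna and Lions [DL89, DL91].

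### 1.2 Variational evolution with conservative and dissipative effects

The scheme of [JKO98] solves a diffusion equation by repeatedly minimizing a free energy plus a squared distance. Huang [Hua00] adapted it to the Kramers equation. Duong, Peletier and Zimmer [DPZ14] then gave schemes for that equation which keep the conservative and dissipative parts apart.

Their Scheme 2a is a single minimization, whose cost measures the deviation from the Hamiltonian flow. Their Scheme 2c first streams and then minimizes with respect to a metric. Both converge. The authors proposed to extend the construction to general GENERIC systems, and named equations of Boltzmann type among these.

The convergence results we know for such schemes in phase space concern diffusive dissipation; see for instance [CG04, ADR22, BCDQ26]. The abstract theorem of [JST20] is conditional and is set in reflexive spaces. In [ADR22], schemes for GENERIC systems and for nonlinear non-diffusive equations are listed as open problems.

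### 1.3 Earlier results for collisions

Erbar [Erb23] found a distance for which the *homogeneous* Boltzmann equation is the gradient flow of $H$, and studied the associated minimizing movements. His kernels are comparable to $(1+|v-v_*|^2)^{\gamma/2}$, which excludes hard spheres.

Erbar and He [EH24] characterized an inhomogeneous equation variationally, after delocalizing the collisions in space so that $Q$ becomes integrable. In [EH25] they showed that its solutions approximate those of (1.1). Non-variational time discretizations of (1.1) are treated in [DM96, HMV03].

This leaves the following question.

> **Can the true Boltzmann equation, with large data, be solved by a conservative-dissipative minimizing movement?**

### 1.4 The schemes of this paper

We recall Erbar's structure. Let $\Gamma$ be the set of *collisions*: quadruples $(v,v_*,v',v'_*)$ whose two pairs have the same momentum and the same energy. For a measure $\mu$ on $\mathbb R^3$, let $a_\mu$ be the image on $\Gamma$ of $B\,\mu(dv)\mu(dv_*)d\sigma$. Let $a'_\mu$ be the image of $a_\mu$ under *reversal*, the exchange of the two pairs. When $\mu$ is Lebesgue measure we write $\mathsf b$ for $a_\mu$. This measure is invariant under reversal, so that for a density $f$

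$$a_f=F\,\mathsf b,\qquad a'_f=F'\,\mathsf b,\qquad F:=ff_*,\quad F':=f'f'_* .$$

A *flux* is a finite signed measure $U$ on $\Gamma$ that is odd under reversal and even under the swap $(v,v_*,v',v'_*)\mapsto(v_*,v,v'_*,v')$. Its first marginal $\pi U$ satisfies

$$\int\varphi\,d\pi U=\frac14\int(\varphi+\varphi_*-\varphi'-\varphi'_*)\,dU,\tag{1.2}$$

and $Q(f)=-\pi(a_f-a'_f)$.

Let $\Lambda(s,t)=(s-t)/\log(s/t)$ be the logarithmic mean. By its homogeneity, $\Lambda_\mu:=\Lambda(a_\mu,a'_\mu)$ is a well-defined measure. The action and the entropy dissipation are

$$\mathcal A(\mu,U)=\frac14\int\Big|\frac{dU}{d\Lambda_\mu}\Big|^2d\Lambda_\mu,\qquad D(f)=\frac14\int(F-F')\log\frac F{F'}\,d\mathsf b,$$

with $\mathcal A=+\infty$ unless $U\ll\Lambda_\mu$.

The counterpart of Scheme 2a of [DPZ14] charges only the deviation from free streaming.

> **Scheme A.** Define
> $$\widetilde W_h(g,f)^2=\inf\ h\int_0^h\!\!\int_{\mathbb T^3}\mathcal A\big(f_s(x,\cdot),U_{s,x}\big)\,dx\,ds .$$
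> The infimum is over solutions of $\partial_sf_s+v\cdot\nabla_xf_s+\pi U=0$ that join $g$ to $f$, have finite total flux, keep the total momentum, and never exceed the total energy of $g$. Given $f_{k-1}$, choose $f_k$ to minimize
> $$\frac1{2h}\widetilde W_h(f_{k-1},\cdot)^2+\mathcal H .$$

For a density $g$ on $\mathbb R^3$, let $\mathcal M(g)$ be the set of nonnegative measures with the mass and momentum of $g$ and at most its energy. On this set Erbar's distance is

$$W(\mu_0,\mu_h)^2=\inf\Big\{h\int_0^h\mathcal A(\mu_s,U_s)\,ds:\ \mu_s=\mu_0-\int_0^s\pi U_r\,dr\in\mathcal M(g)\Big\}.\tag{1.3}$$

By rescaling time, $W$ does not depend on $h$; by concatenation, it satisfies the triangle inequality. Write $S_tf(x,v)=f(x-tv,v)$. The counterpart of Scheme 2c is as follows.

> **Scheme B.** Let $f_{k-1}$ be given.
>
> **Streaming step.** Set $g_k=S_hf_{k-1}$.
>
> **Collision step.** For almost every $x$ put $g=g_k(x,\cdot)$, and let $f_k(x,\cdot)$ solve
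> $$\min_{f\in\mathcal M(g)}\ \frac1{2h}W(g,f)^2+H(f).\tag{1.4}$$

We set $H=+\infty$ on measures without a density. Neither scheme truncates the kernel or the density.

### 1.5 The main results and the relation to GENERIC

Theorem 2.2 says that Scheme B converges to renormalized solutions, for all data of finite mass, energy and entropy. The convergence is strong and locally uniform in time. To our knowledge, this is the first construction of solutions of (1.1) by minimizing movements.

Theorem 2.3 says that Scheme A is inconsistent for every continuous positive datum that is not a local equilibrium. The proposal of [DPZ14] thus holds for (1.1) in its split form and fails in its single-step form.

The reason is that the mobility $\Lambda_f$ is quadratic in $f$. In Scheme A one can grow thin, dense sheets of negligible mass at negligible cost. These sheets act as catalysts, through which the rest of the gas collides almost for free. In Scheme B the spatial density is frozen during the minimization, and Lemma 5.1 excludes the analogous effect in velocity space.

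### 1.6 Further discussion

*Subsequences.* Theorem 2.2 gives convergence along subsequences. A general uniqueness theorem that would remove this restriction is not to be expected, since the preprint [OAI26] reports non-uniqueness of renormalized solutions for hard spheres.

*Scope.* As in [DL89], we obtain an inequality for the total energy. We treat only the quadratic dissipation potential. The cosh-type potential suggested by large deviations (see [Erb23]) is not covered by either theorem.

### 1.7 Overview of the paper

Section 2 contains the assumptions and the theorems. Sections 3 and 4 study a single collision step, and Section 5 gives the a priori estimates. The two theorems are proved in Sections 6 and 7.

## 2 Assumptions and main results

We assume throughout that $B(z,\sigma)=b(|z|,\sigma\cdot z/|z|)$ is continuous on $\mathbb R^3\times S^2$ and satisfies

$$0\le B(z,\sigma)\le C(1+|z|).\tag{2.1}$$

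Let $\langle v\rangle=(1+|v|^2)^{1/2}$, so that $B\le C\langle v\rangle\langle v_*\rangle$. For a density $g$ on $\mathbb R^3$ put

$$\rho=\int g,\qquad E=\int\langle v\rangle^2g,\qquad m=\sqrt{\rho E},\qquad N=E+\int g\log_+g .$$

Every $\mu\in\mathcal M(g)$ satisfies $\int\langle v\rangle d\mu\le m\le N$. Comparison with a Gaussian gives the standard bounds

$$\int g\log_-g\le E+C,\qquad \rho\log(2+\rho)\le CN.\tag{2.2}$$

We write $|U|$ for the variation of a measure and $\|U\|$ for its total variation norm.

**Lemma 2.1.** *If $N(g)<\infty$, then (1.4) has a minimizer, and the infimum in (1.3) is attained whenever it is finite. The minimizer can be chosen as a Borel function of $g$.*

*Proof.* Consider a sequence of curves with bounded action and bounded energy. By (2.1), the measures $\Lambda_{\mu_s}\le\frac12(a_{\mu_s}+a'_{\mu_s})$ are bounded and uniformly tight. For Borel sets $P$,

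$$|U|(P)^2\le4\,\mathcal A(\mu,U)\,\Lambda_\mu(P).$$

Hence the curves are equicontinuous in total variation, and the measures $U_s\,ds$ are bounded and tight. Along a subsequence, $\mu_s$ and $a_{\mu_s}$ converge narrowly for every $s$, and so does $U_s\,ds$. The limit is again a curve.

The integrand $u^2/\Lambda(s,t)$ is convex, lower semicontinuous and 1-homogeneous. The action is therefore weakly* lower semicontinuous [But89, Theorem 3.4.3]. So the infimum in (1.3) is attained, and $W$ is jointly lower semicontinuous in the endpoints and the energy bound.

The set $\mathcal M(g)$ is narrowly compact and $H$ is lower semicontinuous on it, so a minimizer exists. Finally, a Borel function on a Borel set with compact sections, lower semicontinuous on each section, admits a Borel selection of minimizers [BP73, Corollary 1]. ∎

Scheme B is thus well defined. A nonnegative function $f$ is a *renormalized solution* of (1.1) if $Q^+(f)/(1+f)$ and $L(f)$ are locally integrable and, in distributions,

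$$(\partial_t+v\cdot\nabla_x)\log(1+f)=\frac{Q(f)}{1+f}.$$

**Theorem 2.2.** *Let $f_0\ge0$ satisfy $\int_{\mathbb T^3}N(f_0)\,dx<\infty$. Let $f_k$ be generated by Scheme B, with any measurable choice of minimizers, and set $f^h(t)=f_k$ for $(k-1)h<t\le kh$.*

*Every sequence $h\to0$ has a subsequence along which*

$$\sup_{0<t\le T}\|f^h(t)-f(t)\|_{L^1(\mathbb T^3\times\mathbb R^3)}\to0\qquad\text{for all }T>0,$$

*where $f\in C([0,\infty);L^1)$ is a renormalized solution of (1.1) with $f(0)=f_0$. This solution conserves mass locally and momentum globally, and its energy does not exceed that of $f_0$. For all $t\ge0$,*

$$\mathcal H(f(t))+\int_0^t\!\!\int_{\mathbb T^3}D(f)\,dx\,ds\le\mathcal H(f_0).\tag{2.3}$$

**Theorem 2.3.** *Assume also that $B(z,\sigma)>0$ for $z\ne0$. Let $f_0$ be continuous and strictly positive, with $\int_{\mathbb T^3}N(f_0)\,dx<\infty$. Suppose that $F\neq F'$ for $f_0$ at some point $x$ and some collision.*

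*Then there are $c,h_0>0$ such that for every $h\le h_0$ there are densities $f^{(n)}$ with*

$$\widetilde W_h(f_0,f^{(n)})\to0\quad(n\to\infty),\qquad \mathcal H(f^{(n)})\le\mathcal H(f_0)-c .$$

*Consequently, suppose the first step of Scheme A is solved to within $c/2$ of the infimum, and the later steps do not increase $\mathcal H$. Then no sequence of interpolations $f^h$ with $h\to0$ converges weakly in $L^1((0,T)\times\mathbb T^3\times\mathbb R^3)$ to a function that attains $f_0$ weakly at $t=0$.*

*Outline of the proof of Theorem 2.2.* Where $N$ is moderate, an Euler–Lagrange inequality shows that (1.4) is nearly an implicit Euler step (Lemma 4.1). Where $N$ is large, $Q$ may be non-integrable in $x$, and the step need not resemble the Boltzmann dynamics. There we prove a renormalized estimate that is *linear* in $m$ and $N$ (Lemma 5.1), which makes these points negligible. Velocity averaging and a stability estimate along characteristics then give strong convergence.

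## 3 Properties of the collision step

In this section, in Section 4 and in Lemma 5.1, we fix $h>0$ and a density $g$ with $N(g)<\infty$. The numbers $\rho,E,m,N$ refer to $g$. We let $f$ be a minimizer of (1.4), and $(\mu_s,U_s)_{0\le s\le h}$ an optimal curve from $g$ to $f$. Put

$$\Delta=H(g)-H(f),\qquad \bar U=\int_0^h|U_s|\,ds,\qquad \nu=\pi\bar U .$$

Comparison with $g$ gives $\int_0^h\mathcal A\,ds=W(g,f)^2/h\le2\Delta$. By (2.2),

$$N(f)+\Delta\le C(1+N).$$

Moreover $|\mu_s-f|\le\nu$ for all $s$. By Cauchy–Schwarz, every Borel function $\phi\ge0$ on $\Gamma$ satisfies

$$\Big(\int\phi\,d\bar U\Big)^2\le8\Delta\int_0^h\!\!\int\phi^2\,d\Lambda_{\mu_s}\,ds .\tag{3.1}$$

Taking $\phi=1$, we get

$$\|f-g\|_{L^1}\le\|\nu\|\le Cm\sqrt{h\Delta}\le C\sqrt h\,(1+N)^{3/2}.\tag{3.2}$$

We shall use two elementary inequalities. For $K\ge3$ and $0\le\phi\le1$,

$$\Lambda(s,t)\le Ks+\frac t{\log K},\qquad \int\phi\,da'_f\le K\int\phi\,da_f+\frac{8D(f)}{\log K}.\tag{3.3}$$

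Both follow by separating the cases $t\le Ks$ and $t>Ks$, with $(s,t)=(F,F')$ in the second. The second inequality comes from [DL89].

**Lemma 3.1.** $D(f)\le W(g,f)^2/h^2\le2\Delta/h$.

*Proof.* Let $\Gamma_n$ be the set of collisions such that $|F-F'|\ge1/n$ and such that all four velocities satisfy $|v|\le n$ and $f(v)\le n$. Put

$$U=1_{\Gamma_n}(a_f-a'_f),\qquad \tilde f_r=f-r\pi U .$$

The density of $\pi|U|$ is bounded and has bounded support. On $\Gamma_n$, both factors of the larger of $F,F'$ are at least $n^{-2}$. So the flux removes mass only where $f\ge n^{-2}$, and $\tilde f_r\in\mathcal M(g)$ for small $r$.

Where $f<n^{-2}$ we have $\tilde f_r\ge r\pi|U|$. Hence $\int|\log\tilde f_r|\,d\pi|U|\le C_n(1+|\log r|)$. We may therefore differentiate $P(r)=H(f)-H(\tilde f_r)$ and use (1.2). With $F_r,F'_r$ the products formed from $\tilde f_r$,

$$P'(r)=\frac14\int_{\Gamma_n}(F-F')\log\frac{F_r}{F'_r}\,d\mathsf b .$$

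On $\Gamma_n$ we have $(F-F')/(F_r-F'_r)=1+O(r)$ uniformly. So the integrand is nonnegative, and $\mathcal A(\tilde f_r,U)\le(1+C_nr)P'(r)$. It follows that

$$W(f,\tilde f_r)^2\le d_r^2:=(1+C_nr)\,rP(r).$$

Minimality of $f$ and the triangle inequality give

$$P(r)\le\frac{d_r\,(2W(g,f)+d_r)}{2h}.$$

Since $d_r\to0$, this yields $\limsup_{r\to0}P(r)/r\le W(g,f)^2/h^2$. Now apply Fatou's lemma to $P'(r)$ and let $n\to\infty$. ∎

The next lemma is a form of De Giorgi's interpolation argument [AGS08, Chapter 3].

**Lemma 3.2.** *For $0<s\le h$, let $f^s$ be a minimizer of (1.4) with step $s$, and take $f^h=f$. Then $\Delta\ge h\inf_sD(f^s)$.*

*Proof.* Let $\lambda=\inf_sD(f^s)$, and let $V(s)\le H(g)$ be the minimal value for step $s$. For $s<s'$, Lemma 3.1 gives

$$V(s)-V(s')\ge\Big(\frac1{2s}-\frac1{2s'}\Big)W(g,f^s)^2\ge\frac{s(s'-s)}{2s'}\,\lambda .$$

Sum over fine partitions of $[s_0,h]$ and let $s_0\to0$. This gives $H(g)-V(h)\ge h\lambda/2$. By Lemma 3.1 again, $V(h)-H(f)=W(g,f)^2/2h\ge h\lambda/2$. Adding the two bounds proves the lemma. ∎

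## 4 The Euler–Lagrange inequality for the minimization problem

**Lemma 4.1.** *For all $R,\varepsilon>0$ there is $h_0>0$ such that, if $N(g)\le R$ and $h\le h_0$, then*

$$\|f-g-hQ(f)\|_{L^1}\le\varepsilon(h+\Delta).$$

*Proof.* In this proof constants may depend on $R$. By (3.2), $\|\nu\|\le C(h+\Delta)$ and $\|\nu\|\le C\sqrt h$. It suffices to estimate the norm of

$$J=\int_0^hU_s\,ds-h(a_f-a'_f),$$

because $f-g-hQ(f)=-\pi J$.

Fix $\eta\in(0,\frac12)$, $K\ge3$ and $n\in\mathbb N$. Choose a Borel set $P$ with $\nu\le\eta f$ on $P$ and $\nu\ge\eta f$ off $P$, as measures. Let

$$G=P\cap\{|v|\le n,\ 1/n\le f\le n\},\qquad \Gamma_G=\Gamma\cap G^4 .$$

On $G$ we have $(1-\eta)f\le\mu_s\le(1+\eta)f$. So on $\Gamma_G$ we can write $\Lambda_{\mu_s}=\theta_s\mathsf b$ and $U_s=u_s\mathsf b$. With $\theta=\Lambda(F,F')\in[n^{-2},n^2]$, we have $|\theta/\theta_s-1|\le6\eta$.

*Collisions in $\Gamma_G$.* Let $\xi\mathsf b$ be a flux carried by $\Gamma_G$, with $|\xi|\le1$. For small $\tau>0$ consider

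$$U^\tau_s=U_s+\tau\xi\mathsf b,\qquad \mu^\tau_s=\mu_s-\tau s\,\pi(\xi\mathsf b).$$

Since $|\pi(\xi\mathsf b)|\le C_n1_G\le C_n\mu_s$, this is a curve in $\mathcal M(g)$, and $\mu_s^\tau\ge(1-C_n\tau h)\mu_s$. The mean $\Lambda$ is monotone, so $\Lambda_{\mu^\tau_s}\ge(1-C_n\tau h)^2\Lambda_{\mu_s}$. By minimality, the function

$$\tau\mapsto\frac1{2(1-C_n\tau h)^2}\int_0^h\mathcal A(\mu_s,U^\tau_s)\,ds+H(\mu^\tau_h)$$

is smallest at $\tau=0$. Its right derivative there is nonnegative, which gives

$$0\le C_nh\Delta+\frac14\int_{\Gamma_G}\xi\,\Big[\int_0^h\frac{u_s}{\theta_s}\,ds-h\log\frac F{F'}\Big]d\mathsf b .\tag{4.1}$$

The bracket has the symmetries of a flux, so we may take $\xi$ to be minus its sign. The bracket then has $L^1(\Gamma_G,\mathsf b)$ norm at most $C_nh\Delta$. Multiplying it by $\theta$ and using $\theta\log(F/F')=F-F'$, we obtain

$$|J|(\Gamma_G)\le C_nh\Delta+6\eta\|\nu\|\le(C_nh+C\eta)(h+\Delta).\tag{4.2}$$

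*The remaining collisions.* Let $\delta=\int_{G^c}\langle v\rangle f$. The collisions with $v$ or $v_*$ outside $G$ have $a_f$-measure at most $C\delta$. By reversal and (3.3), those with $v'$ or $v'_*$ outside $G$ have $a_f$-measure at most $CK\delta+8D(f)/\log K$. Also,

$$\|a_{\mu_s}-a_f\|\le C\int\langle v\rangle\,d|\mu_s-f|\le C\|\nu\|^{1/2}\le Ch^{1/4}.$$

The set $\Gamma_G^c$ is invariant under reversal. Hence $a'_f(\Gamma_G^c)=a_f(\Gamma_G^c)$ and $\Lambda_{\mu_s}(\Gamma_G^c)\le a_{\mu_s}(\Gamma_G^c)$. Using Lemma 3.1 we conclude that

$$h\,a_f(\Gamma_G^c)+\int_0^h\Lambda_{\mu_s}(\Gamma_G^c)\,ds\le C\gamma(h+\Delta),\qquad \gamma:=K\delta+\frac1{\log K}+h^{1/4}.$$

Together with (3.1), this gives

$$|J|(\Gamma_G^c)\le C(\gamma+\sqrt\gamma)(h+\Delta).\tag{4.3}$$

Finally,

$$\delta\le\int_{\{|v|>n\}\cup\{f<1/n\}\cup\{f>n\}}\langle v\rangle f+\frac{\langle n\rangle\|\nu\|}\eta .$$

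Since $N(f)\le C$, the integral tends to zero as $n\to\infty$, uniformly in $f$. We now choose $\eta$, $K$, $n$ and $h_0$, in this order, and add (4.2) and (4.3). ∎

## 5 A priori estimates

Let $\beta(s)=s/(1+s)$, and let $\|\cdot\|_M$ be the norm of $L^1(\{|v|\le M\})$.

### 5.1 Regions of high density

The next estimate holds with no restriction on $g$ or $h$. The difficulty is that Lemma 3.1 controls the dissipation only at the endpoint of the optimal curve, while the mobility is evaluated along the whole curve.

**Lemma 5.1.** *For all $M,\varepsilon>0$ there is $C_{M,\varepsilon}$ such that, for all $g$ and $h$,*

$$\|\beta(f)-\beta(g)\|_M\le C_{M,\varepsilon}\,hm+\varepsilon(\Delta+hN).$$

*Proof.* In this proof $C$ depends only on $B$. Let $\omega=\langle v\rangle^{-1}$. For Borel sets $P\subset\mathbb R^3$ put

$$X(P)=\int_P\omega\,d\nu,\qquad Z(P)=\int_P\omega f\,dv .$$

Choose $P_0$ with $\nu\ge f$ on $P_0$ and $\nu\le f$ off $P_0$. Set $X_0=X(P_0)$, so that $Z(P_0)\le X_0<\infty$. Since $\mu_s\le f+\nu$, the excess $p_s=(\mu_s-2f)_+$ satisfies

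$$\int\omega\,dp_s\le X_0,\qquad\int\langle v\rangle^2dp_s\le E .$$

We shall apply (3.1) with $\phi=1_P(v)\omega(v)$. For this we estimate the integrals of $\phi^2$ against $a_{\mu_s}$ and $a'_{\mu_s}$.

*Step 1: the loss term.* By (2.1),

$$\int\phi^2\,da_{\mu_s}\le Cm\int_P\omega\,d\mu_s\le Cm\,(Z(P)+X_0).\tag{5.1}$$

*Step 2: the gain term.* We claim that

$$(1+|v-v_*|)\int_{S^2}\omega(v')^2\,d\sigma\le C\,\frac{\log(2+|v|)}{\langle v\rangle}.\tag{5.2}$$

The point $v'$ ranges over a sphere of radius $r=|v-v_*|/2$. The mean of $\omega^2$ over any sphere of radius $r$ in $\mathbb R^3$ is at most $C\log(2+r)/(1+r^2)$. This proves (5.2) when $r\ge|v|/4$. When $r<|v|/4$ we have $|v'|\ge|v|/2$, and (5.2) is immediate. By symmetry, (5.2) also holds with $v_*$ in place of $v$ on the right.

Now $\mu_s\otimes\mu_s\le4f\otimes f+p_s\otimes\mu_s+\mu_s\otimes p_s$. By (5.2),

$$\int\phi^2\,da'_{\mu_s}\le4\int\phi^2\,da'_f+C\rho\int\frac{\log(2+|v|)}{\langle v\rangle}\,dp_s .$$

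By (3.3) with $K=3$, the first term is at most $CmZ(P)+CD(f)$. We split the second at $|v|=1+\rho$. The inner part is at most $C\rho\log(2+\rho)X_0$. In the outer part $\rho\le\langle v\rangle$, so that part is at most $CE$. With (2.2) we arrive at

$$\int\phi^2\,da'_{\mu_s}\le C\big(mZ(P)+D(f)+NX_0+N\big).\tag{5.3}$$

*Step 3: closing the estimate.* Fix $K\ge3$ and put

$$\lambda=\frac1{\log K},\qquad \kappa=Km+\lambda N,\qquad Y=\Delta+hN .$$

By (3.3), $\Lambda_{\mu_s}\le Ka_{\mu_s}+\lambda a'_{\mu_s}$. We insert (5.1) and (5.3) into (3.1) and use Lemma 3.1. The result is

$$X(P)^2\le CY\big[h\kappa\,(Z(P)+X_0)+\lambda Y\big].\tag{5.4}$$

Suppose first that $h\kappa\le\sqrt\lambda$. Taking $P=P_0$ gives $X_0^2\le CY(X_0+Y)$, and so $X_0\le CY$. Substituting this back into (5.4) and using Young's inequality, we find for every $P$

$$X(P)\le\lambda^{-1/4}h\kappa\,Z(P)+C\lambda^{1/4}Y .$$

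Take $P=\{|f-g|>\lambda^{-1/4}h\kappa f\}$ and recall that $|f-g|\le\nu$. Then

$$\int\omega\,\big(|f-g|-\lambda^{-1/4}h\kappa f\big)_+\,dv\le C\lambda^{1/4}Y .$$

Since $|\beta(f)-\beta(g)|\le|f-g|/(1+f)$, it follows that

$$\|\beta(f)-\beta(g)\|_M\le C_M\big(\lambda^{-1/2}h\kappa+\lambda^{1/4}Y\big).\tag{5.5}$$

If instead $h\kappa>\sqrt\lambda$, then (5.5) holds trivially, because $0\le\beta\le1$.

In both cases $\lambda^{-1/2}h\kappa\le\lambda^{-1/2}Khm+\lambda^{1/2}Y$. The lemma follows on choosing $K$ large. ∎

### 5.2 Bounds and compactness for the scheme

From now on $f_k,g_k$ are generated by Scheme B. We fix $T>0$, take $h\le1$, and write $\Omega=(0,T)\times\mathbb T^3$. Let

$$\Delta_k(x)=H(g_k(x,\cdot))-H(f_k(x,\cdot)).$$

For $(k-1)h<t\le kh$ define

$$f^h=f_k,\qquad g^h=g_k,\qquad \Delta^h=\frac{\Delta_k}h,\qquad q^h=\frac{\beta(f_k)-\beta(g_k)}h .$$

Streaming preserves the total mass, momentum, energy and entropy. The collision step preserves the first two and does not increase the others. By (2.2),

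$$\sup_k\int_{\mathbb T^3}\big(N(f_k)+N(g_k)\big)dx+\sum_k\int_{\mathbb T^3}\Delta_k\,dx\le C .\tag{5.6}$$

By (2.2) and (5.6), $\rho(g^h)$ is uniformly integrable on $\Omega$. By Cauchy–Schwarz, so is $m(g^h)$. Lemma 5.1 therefore implies:

$$\text{for every }M,\text{ the functions }\|q^h\|_M\text{ are bounded in }L^1(\Omega)\text{ and uniformly integrable.}\tag{5.7}$$

The following is a discrete-time averaging lemma of the kind introduced in [DM96, BD99].

**Lemma 5.2.** *For $\psi\in C_c(\mathbb R^3)$ and any sequence $h\to0$, the averages $\int f^h\psi\,dv$ are relatively compact in $L^1(\Omega)$.*

*Proof.* Let $\beta_\delta(s)=s/(1+\delta s)$ with $0<\delta\le1$. By (5.6), $\beta_\delta(f^h)-f^h\to0$ in $L^1$ as $\delta\to0$, uniformly in $h$. It therefore suffices to treat the velocity integral $\varrho^h$ of $y_k=\psi\beta_\delta(f_k)$ for fixed $\delta$.

The functions $y_k$ are uniformly bounded and supported in some ball $|v|\le M$. We have $|\beta_\delta(s)-\beta_\delta(t)|\le\delta^{-2}|\beta(s)-\beta(t)|$. So by (5.7),

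$$y_k=S_hy_{k-1}+r_k,\qquad\sum_{k\le T/h+1}\|r_k\|_{L^1}\le C .\tag{5.8}$$

Fix $\tau\in(0,1)$ and let $n=\lceil\tau/h\rceil$. Replace $y_{ln+j}$, for $0\le j<n$, by $S_{jh}y_{ln}$. By (5.8), this changes $\varrho^h$ by at most $C(\tau+h)$ in $L^1(\Omega)$.

For $y=y_{ln}$ and $\xi\ne0$, the $\xi$-th Fourier coefficient of $\int S_{jh}y\,dv$ is

$$c_j(\xi)=\int_{-M}^Me^{-\mathrm ijh|\xi|s}\,Y(s)\,ds .$$

Here $Y(s)$ is the integral of $\hat y(\xi,\cdot)$ over the plane $v\cdot\xi=s|\xi|$, so $\|Y\|_{L^2}\le C\|\hat y(\xi,\cdot)\|_{L^2}$. Cover $[-M,M]$ by at most $1+Mh|\xi|/\pi$ intervals of length $2\pi/(h|\xi|)$. Bessel's inequality on each interval, followed by Cauchy–Schwarz, gives

$$h\sum_j|c_j(\xi)|^2\le C\big(h+|\xi|^{-1}\big)\|\hat y(\xi,\cdot)\|_{L^2}^2 .$$

Let $\zeta_\alpha$ be a mollifier in $x$ at scale $\alpha$, so that $|1-\hat\zeta_\alpha(\xi)|^2\le C\min(1,\alpha|\xi|)$. There are at most $C/\tau$ blocks. Summing over them, we get

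$$\limsup_{h\to0}\|\varrho^h-\zeta_\alpha*\varrho^h\|_{L^1(\Omega)}\le C\tau+C\sqrt{\alpha/\tau}.$$

The right-hand side can be made arbitrarily small. For fixed $\alpha$, (5.8) shows that $\zeta_\alpha*\varrho^h$ is bounded in $BV(\Omega)$, and hence relatively compact in $L^1(\Omega)$. ∎

We also need Lions's regularity theorem for the gain term [Lio94, Theorem IV.1]; see also [BD98]. It states that if $b\in C_c^\infty((0,\infty)\times(-1,1))$, then

$$\|Q^+(g)\|_{H^1(\mathbb R^3)}\le C\|g\|_{L^1}\|g\|_{L^2}.$$

**Lemma 5.3.** *Give $\mathcal K_R=\{g\ge0:N(g)\le R\}$ the weak $L^1$ topology, in which it is compact and metrizable. Then $Q^+:\mathcal K_R\to L^1$ and $L:\mathcal K_R\to C(\{|v|\le M\})$ are continuous into the norm topologies.*

*Proof.* The statement for $L$ follows from the continuity of $B$, (2.1) and the energy bound. The same properties show that $Q^+$ is continuous into weak $L^1$. It remains to check that $Q^+(\mathcal K_R)$ is relatively compact in norm.

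Replace $g$ by $\min(g,n)1_{|v|\le n}$. Then replace $b$ by a kernel admissible in Lions's theorem that is close to it in $L^1_{\rm loc}$. These replacements change $Q^+(g)$ arbitrarily little in $L^1$, uniformly on $\mathcal K_R$. The resulting functions are bounded in $H^1$ and have a common compact support. ∎

## 6 Proof of Theorem 2.2

By (5.6), Lemma 5.2 and a diagonal argument, we may pass to a subsequence with two properties for every $T$. First, $f^h\rightharpoonup f$ weakly in $L^1(\Omega\times\mathbb R^3)$. Second, all averages $\int f^h\psi\,dv$ with $\psi\in C_c$ converge in $L^1(\Omega)$. By convexity, $N(f)\in L^1(\Omega)$.

**Step 1: the coefficients converge.** Outside a subset of $\Omega$ of measure at most $C/R$, both $f^h(t,x,\cdot)$ and $f(t,x,\cdot)$ lie in $\mathcal K_R$. Countably many averages metrize $\mathcal K_R$, and the maps in Lemma 5.3 are uniformly continuous. Hence

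$$\|Q^+(f^h)-Q^+(f)\|_{L^1_v}+\sup_{|v|\le M}|L(f^h)-L(f)|\to0\quad\text{in measure on }\Omega .\tag{6.1}$$

The functions $N(g^h)$ and $\Delta^h$ are bounded in $L^1(\Omega)$. So Lemma 4.1 and (3.2) give

$$\Big\|\frac{f^h-g^h}h-Q(f^h)\Big\|_{L^1_v}+\|f^h-g^h\|_{L^1_v}\to0\quad\text{in measure on }\Omega .\tag{6.2}$$

**Step 2: an approximate equation.** For $0\le y\le1$ define

$$\Phi(y)=(1-y)^2Q^+(f)-y(1-y)L(f),$$

so that $\Phi(\beta(f))=Q(f)/(1+f)^2$. We have

$$q^h=\frac{(f^h-g^h)/h}{(1+f^h)(1+g^h)} .$$

By (6.1) and (6.2), replacing the numerator by $Q^+(f)-f^hL(f)$ causes an error whose norm $\|\cdot\|_M$ tends to zero in measure. Replacing $1+g^h$ by $1+f^h$ causes a further error of at most

$$\min(1,|f^h-g^h|)\,\big(Q^+(f)+L(f)\big).$$

The second factor is locally integrable in $v$ for almost every $(t,x)$, so dominated convergence applies. Thus $\|q^h-\Phi(\beta(f^h))\|_M\to0$ in measure.

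On $\Omega_R=\{(t,x):N(f)\le R\}$ the function $\|Q^+(f)+L(f)\|_M$ is bounded. By (5.7) and Vitali's theorem, the convergence holds in $L^1(\Omega_R)$. By (5.7) again, the contribution of $q^h$ from $\Omega\setminus\Omega_R$ is uniformly small for large $R$. Therefore

$$\lim_{R\to\infty}\limsup_{h\to0}\int_\Omega\big\|q^h-1_{\Omega_R}\Phi(\beta(f^h))\big\|_M\,dx\,dt=0 .\tag{6.3}$$

**Step 3: strong convergence.** As in [Lio94], the compactness of the gain term now propagates along characteristics. Let $\Theta(t,x,v)=(t,x+tv,v)$, and let $\Theta_h(t,x,v)=(t,x+khv,v)$ for $(k-1)h<t\le kh$. These maps preserve measure, and $u\circ\Theta_h\to u\circ\Theta$ in $L^1$ for every integrable $u$. Define

$$y^h(t)=\beta(f_0)+\int_0^tq^h\circ\Theta_h\,ds .$$

Then $y^h(kh)=S_{-kh}\beta(f_k)$, and $y^h$ is affine between these times. In particular,

$$0\le y^h\le1,\qquad |y^h-\beta(f^h)\circ\Theta_h|\le h\,|q^h\circ\Theta_h| .$$

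Put $P_R=(1_{\Omega_R}Q^+(f))\circ\Theta$ and $\ell_R=(1_{\Omega_R}L(f))\circ\Theta$. Both are integrable on $\Omega\times\{|v|\le M\}$. By (6.3) and dominated convergence,

$$\partial_ty^h=(1-y^h)^2P_R-y^h(1-y^h)\ell_R+r^{h,R},\qquad\lim_{R\to\infty}\limsup_{h\to0}\int_\Omega\|r^{h,R}\|_M=0 .\tag{6.4}$$

On $[0,1]$ the function $(1-y)^2$ is decreasing, and $y(1-y)$ is 1-Lipschitz. Gronwall's lemma therefore gives, for almost every $(x,v)$,

$$\sup_{t\le T}|y^h-y^{h'}|\le\exp\Big(\int_0^TL(f)\circ\Theta\,dt\Big)\int_0^T\big(|r^{h,R}|+|r^{h',R}|\big)\,dt .$$

The exponential factor is independent of $h$, $h'$ and $R$. It is finite almost everywhere, by (2.1) and the energy bound. So the left-hand side tends to zero in measure on $\mathbb T^3\times\{|v|\le M\}$. Being bounded, $y^h$ converges in $L^1(\mathbb T^3\times\{|v|\le M\};C[0,T])$ to a limit $y$.

Since $\beta(f_k)=S_{kh}y^h(kh)$, it follows that $\beta(f^h(t))\to S_ty(t)$ in $L^1_{\rm loc}$, locally uniformly in $t$. For all $s,s'\ge0$ and $n\in\mathbb N$,

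$$|s-s'|\le(1+n)^2|\beta(s)-\beta(s')|+s1_{s>n}+s'1_{s'>n}.$$

Combined with (5.6), this shows that $f^h(t)$ converges in $L^1$, locally uniformly in $t$, to a continuous curve starting at $f_0$. That curve is $f$, and $y=\beta(f)\circ\Theta$.

**Step 4: the entropy inequality.** By (6.2) and Step 3, we can choose a further subsequence such that, for almost every $(t,x)$,

$$g^h(t,x,\cdot)\to f(t,x,\cdot)\ \text{ in }L^1_v,\qquad h\,(1+N(g^h))^3\to0 .$$

By (3.2), the minimizers $f^s$ of Lemma 3.2 associated with $g^h(t,x,\cdot)$ then converge to $f(t,x,\cdot)$ in $L^1_v$, uniformly in $s\le h$. Fatou's lemma shows that $D$ is lower semicontinuous under such convergence. Hence Lemma 3.2 gives

$$\liminf_{h\to0}\Delta^h\ge D(f)\quad\text{almost everywhere.}$$

On the other hand, $\int_0^t\!\int\Delta^h\le\mathcal H(f_0)-\mathcal H(f^h(t))$. Fatou's lemma and the lower semicontinuity of $\mathcal H$ now prove (2.3).

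**Step 5: identification of the limit.** By (2.3) and (3.3), $Q^+(f)$ is bounded by $3fL(f)$ plus an integrable function. So $Q^+(f)/(1+f)$ is locally integrable. We let $h\to0$ and then $R\to\infty$ in (6.4), and obtain

$$\partial_ty=\Big(\frac{Q(f)}{(1+f)^2}\Big)\circ\Theta .$$

Compose with $y\mapsto-\log(1+\alpha-y)$ and let $\alpha\downarrow0$. The right-hand sides are dominated by $(|Q(f)|/(1+f))\circ\Theta$. In the limit we get the renormalized equation for $\log(1+f)=-\log(1-\beta(f))$.

The collision step preserves the mass at each $x$. Hence, for smooth $\varphi(x)$,

$$\iint\varphi\,(f_k-f_{k-1})=\iint\big(\varphi(x+hv)-\varphi(x)\big)f_{k-1}.$$

By the energy bound, this passes to the limit and gives $\partial_t\int f\,dv+\operatorname{div}_x\int vf\,dv=0$. Conservation of total momentum passes to the limit for the same reason. The energy inequality follows from Fatou's lemma. ∎

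## 7 Proof of Theorem 2.3

Write $g=f_0$. We construct a curve that grows dense sheets during $(0,h/2)$ and uses them as catalysts during $(h/2,h)$.

**Step 1: a direction in which the entropy decreases.** By assumption there are $x_0,z_0$ and $r_0>0$ such that

$$\sigma\mapsto\log g(x_0,z_0+r_0\sigma)+\log g(x_0,z_0-r_0\sigma)$$

is not constant. A Galilean transformation reduces us to $z_0=0$. The function is then also non-constant on $\{|\sigma_1|\ge\alpha\}$ for some $\alpha\in(0,1)$. We can therefore choose bounded even functions $\psi_0\ge0$ and $\psi$, supported in that set, with

$$\int\psi_0=1,\qquad\int\psi=0,\qquad\int\psi(\sigma)\log g(x_0,r_0\sigma)\,d\sigma<0 .$$

By continuity, there are $c_1,h_0>0$, a number $0<\delta\le\alpha r_0/6$ and a cube $I\ni x_0$ such that

$$\int\psi(\sigma)\log(S_sg)(x,z+r\sigma)\,d\sigma\le-c_1\qquad\text{for }x\in I,\ \ 0\le s\le h_0,\ \ |z|,|r-r_0|\le2\delta .\tag{7.1}$$

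Fix $h\le h_0$. Below, $\tau>0$ is small and $n\ge1/h$ is a large integer. Constants denoted by $C$ do not depend on $h$, $\tau$ or $n$. The symbols $O$ and $o$ refer to $n\to\infty$ with $h$ and $\tau$ fixed.

**Step 2: the curve.** Let $\epsilon=1/(hn^2)$. Let $\phi_\pm$ be the uniform probability densities on the boxes $\pm r_0e_2+[-\epsilon,\epsilon]\times[-\delta,\delta]^2$. Let $\chi$ be the indicator function of $[0,n^{-2}]+n^{-1}\mathbb Z$. The sheets are

$$c_\pm(t,x,v)=u(t)\,\chi(x_1-tv_1)\,\phi_\pm(v),\qquad u(t)=\epsilon^2e^{\lambda\min(t,h/2)},$$

where $\lambda=O(\log n)$ is chosen so that $u(h/2)=n^{2/3}$.

The two sheets have the same spatial density $\varrho(t,x)\le n^{2/3}$. It is $1/n$-periodic in $x_1$, independent of $x_2$ and $x_3$, and supported in $n$ slabs of width $3n^{-2}$. For $t\ge h/2$ its integral over $\mathbb T^3$ is $n^{-1/3}$.

Put $\kappa=\tau n^{1/3}/h$ and

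$$\Psi=\begin{cases}-\lambda\psi_0(\sigma),&t<h/2,\\ \kappa\,1_I(x)\,\psi(\sigma),&t>h/2.\end{cases}$$

Where $\varrho>0$, let $j$ be the image on $\Gamma$ of $\varrho^{-1}c_+(v)c_-(v_*)\Psi(\sigma)\,dv\,dv_*d\sigma$. Elsewhere put $j=0$. Let $U$ be the flux obtained by adding to $j$ its swap and subtracting the reversals of both. With $\bar c=c_++c_-$,

$$-\pi U=-\bar c\int\Psi\,d\sigma+\varrho\,k .$$

Here $k$ is defined by

$$\int k\varphi\,dv=2\iint\varphi(z+r\sigma)\,\Psi(\sigma)\,d\sigma\,dP,$$

where $P=\varrho^{-2}c_+\otimes c_-$ is a probability measure, $z=(v+v_*)/2$ and $r=|v-v_*|/2$. On the support of $P$ we have $|z|,|r-r_0|\le2\delta$.

We have $(\partial_t+v\cdot\nabla_x)\bar c=-\bar c\int\Psi\,d\sigma$. So the solution of $\partial_tf+v\cdot\nabla_xf+\pi U=0$ starting at $g$ is

$$f(t)=S_tg+\Big(1-\frac{u(0)}{u(t)}\Big)\bar c(t)+p(t),\qquad p(t)=\int_0^tS_{t-s}(\varrho k)(s)\,ds .$$

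This curve conserves total momentum and energy, since $U$ involves only bounded velocities.

**Step 3: the perturbation $p$ is small.** The function $k$ is supported in a fixed compact set $\mathcal V\subset\{|v_1|\ge\alpha r_0/2\}$. This set is disjoint from the velocities of the sheets.

We claim that $|k|\le C\sup|\Psi|$. Under $P$, the pair $(v_2,v_{*2})$ is uniform on a square of side $2\delta$ and is independent of the other coordinates. Fix those other coordinates. The derivative of $r$ with respect to $(v_2-v_{*2})/2$ is at least $\frac12$, so $(z_2,r)$ has a bounded density. For fixed $z$, the substitution $w=z+r\sigma$ gives $dr\,d\sigma=r^{-2}dw$. This proves the claim.

A line with velocity in $\mathcal V$ spends a time at most $Ch/n$ in the slabs during $[0,h]$. Write $p=p_1+p_2$, according to the two halves of the time interval. Then

$$|p_1|\le C\lambda hn^{-1/3}=o(1),\qquad|p_2|\le C\kappa hn^{-1/3}=C\tau .$$

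For $\tau$ small, independently of $h$, and $n$ large, we therefore have $f\ge\frac12S_tg\ge1/C$ on $\mathcal V$. Also $(u(0)/u(t))\,\bar c\le C\epsilon\le S_tg$ on the sheets, so that $f\ge\bar c$ there. In particular $f\ge0$.

**Step 4: the action tends to zero.** On the support of $j$ we have

$$B\ge1/C,\qquad F'\ge1/C,\qquad c_+(v)c_-(v_*)\le F\le n^{O(1)} .$$

The elementary bound $\Lambda(F,F')\ge F/(1+\log_+(F/F'))$ then gives

$$\Lambda(F,F')\ge\frac{c_+(v)c_-(v_*)}{O(\log n)} .$$

The action is a quadratic form that is invariant under swap and reversal. Hence, where $\varrho>0$,

$$\mathcal A(f,U)\le C\iiint\frac{(\varrho^{-1}c_+c_-\Psi)^2}{B\,\Lambda(F,F')}\,dv\,dv_*d\sigma\le O(\log n)\int\Psi^2d\sigma .$$

The slabs have total volume $3/n$. Therefore

$$\widetilde W_h(g,f(h))^2=O\big(n^{-1}\log n\,(\lambda^2+\kappa^2)\big)=O(n^{-1/3}\log n).$$

**Step 5: the entropy drops.** The sheets have mass $2n^{-1/3}$ and height $n^{O(1)}$, so they change $\mathcal H$ by $o(1)$. On $\mathcal V$ we use

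$$(s+p)\log(s+p)\le s\log s+p(1+\log s)+p^2/s .$$

Since $\mathcal H(S_hg)=\mathcal H(g)$, this gives

$$\mathcal H(f(h))\le\mathcal H(g)+\iint p_2(h)\,(1+\log S_hg)+C\tau^2+o(1).$$

For $s>h/2$ we have $\int k\,dv=0$, and $\int_I\varrho\,dx\ge\frac12|I|n^{-1/3}$ for large $n$. By (7.1),

$$\iint p_2(h)\,(1+\log S_hg)=\int_{h/2}^h\!\iint\varrho\,k\log S_sg\,dv\,dx\,ds\le-\tfrac12c_1|I|\,\tau .$$

Now fix $\tau$ small, independently of $h$. The densities $f^{(n)}=f(h)$, for large $n$, have the stated properties with $c=c_1|I|\tau/4$.

**Step 6: failure of the scheme.** The infimum in the first step of Scheme A is at most $\mathcal H(f_0)-c$. So iterates as in the theorem satisfy $\mathcal H(f^h(t))\le\mathcal H(f_0)-c/2$ for all $t>0$, and their energy is bounded.

Suppose $f^h\rightharpoonup f$. The functional $\mathcal H$ is convex, and it is weakly lower semicontinuous on sets of bounded energy. Hence

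$$\mathcal H\Big(\frac1t\int_0^tf(s)\,ds\Big)\le\mathcal H(f_0)-\frac c2\qquad\text{for all }t\in(0,T).$$

If $f(t)\rightharpoonup f_0$ as $t\to0$, lower semicontinuity gives $\mathcal H(f_0)\le\mathcal H(f_0)-c/2$, a contradiction. ∎
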